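\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of $cd$-positivity for semi-Eulerian\\ Buchsbaum simplicial posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Juhnke, Samper and Venturello proved that connected semi-Eulerian Buchsbaum simplicial posets, and in particular connected simplicial manifolds, have a non-negative $cd$-index. We derive this theorem, together with lower bounds in terms of Betti numbers, from an elementary inequality for real sequences in which any two consecutive terms have a non-negative sum.
\end{abstract}

\section{Introduction}

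The flag $f$-vector of an Eulerian poset satisfies the linear relations of Bayer and Billera \cite{BaBi}, and Fine's $cd$-index records it without this redundancy \cite{BaKla}. Stanley \cite{Stanley94} showed that the $cd$-index is non-negative for polytopes and for Gorenstein* simplicial posets, and Karu \cite{Karu} did so for all Gorenstein* posets. In the simplicial case Stanley wrote the $cd$-index as $\sum_i h_i\check\Phi^n_i$, for certain universal polynomials $\check\Phi^n_i$ with non-negative coefficients. This is not enough for manifolds, whose $h$-numbers can be negative. Novik \cite{Novik} proved that some of the coefficients are non-negative for odd-dimensional simplicial manifolds, and asked about the others.

Her question was answered by Juhnke, Samper and Venturello \cite{JSV}. Building on work of Swartz \cite{Swartz}, they attached a $cd$-index $\Phi_P$ to every semi-Eulerian poset $P$, and proved its non-negativity in the Buchsbaum simplicial case. The purpose of this note is to give a short proof of their theorem, in the following form. Here $u(w)$ is the coefficient of the monomial $w$ in the $cd$-index of a simplex.

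\begin{thmx}[Theorem \ref{thm:main}]\label{thm:A}
Let $n\geq2$ and let $P$ be a connected semi-Eulerian Buchsbaum simplicial poset of rank $n+1$, with Betti numbers $\beta_i$. Then $\Phi_P$ has non-negative coefficients. Moreover, let $w$ be a $cd$-monomial of degree $k$ in which $d$ appears $m$ times.
\begin{itemize}
\item[(1)] If $k<n-2$, then $[wdc^{n-2-k}]\Phi_P\geq u(w)\sum_{i=1}^{k}(k+1-i)\binom{n-1}{i}\beta_i$.
\item[(2)] If $k=n-2$, then $[wd]\Phi_P\geq 2^m\sum_{i=1}^{n-2}\left(\binom{n-1}{i}-1\right)\beta_i$.
\end{itemize}
\end{thmx}

The non-negativity and the bound (2) are those of \cite[Theorem 6.1]{JSV}. We depart from that statement in two places where it is false as printed. Connectedness, which is used in the proof given there, has to be assumed. The bound given there for monomials ending in $c$ fails for the $7$-vertex torus, and (1) replaces it. Both counterexamples are in Remark \ref{rem:corrections}.

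The proof in \cite{JSV} has three stages. It extends Stanley's formula by computing flag numbers of semisuspensions. It then bounds the coefficients of $\check\Phi^n_i$ using Andr\'e permutations \cite{Het}, a derivation of Ehrenborg and Readdy \cite{ER}, and explicit computations up to degree six. Finally, it combines the inequalities of Novik and Swartz \cite{NS} with a case analysis of certain alternating sums $P^n_j$ of the $\check\Phi^n_i$. We know of no other proof. More recently, Caster, Guyer and Samper \cite{CGS} obtained non-negativity for semi-Eulerian posets under a different hypothesis, a form of partitionability. Guyer and Waugh \cite{GW} found a recurrence for the $\check\Phi^n_i$ that avoids Andr\'e permutations.

We work instead with the normalized $h$-numbers $x_i=h_i/\binom ni$, and prove a statement about sequences.

\begin{thmx}[Theorem \ref{thm:seq}]\label{thm:B}
Let $n\geq 2$ and let $x_0,\dots,x_n$ be real numbers such that $x_0,x_1,x_2\geq0$ and $x_i+x_{i+1}\geq0$ for all $i$. Then $\sum_i\binom ni x_i\check\Phi^n_i$ has non-negative coefficients.
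\end{thmx}

For a Buchsbaum poset the condition $x_i+x_{i+1}\geq0$ comes from the vertex links. Its advantage is that it does not mention $n$, so it survives when the sequence is shortened or reversed. Up to non-negative terms, removing a final $c$ from a monomial amounts to deleting $x_n$. Removing a final $d$ amounts to deleting $x_0$ and $x_n$ and adding the result to its reversal. Hence a monomial with $m$ letters $d$ has coefficient at least $2^m\min_i x_i$. Theorem \ref{thm:B} follows by keeping the non-negative terms that arise when the last $d$ is removed.

The only results we quote for non-negativity are two classical ones, applied to vertex links: the Dehn--Sommerville relations and the inequality $h_i\geq0$ for Cohen--Macaulay simplicial posets. The theorem of Novik and Swartz enters only at the very end, to replace $x_i+x_{i+1}$ by $\beta_i$.

\section{Preliminaries}

In this section we fix notation and state the results we quote. Throughout, $P$ is a finite graded poset of rank $n+1$ with minimum $\hat0$ and maximum $\hat1$. It is \emph{Eulerian} if every interval with more than one element has equally many elements of even and of odd rank. It is \emph{semi-Eulerian} if this holds with the possible exception of $[\hat0,\hat1]$.

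Let $a,b$ be non-commuting variables, and put
\[
c=a+b,\qquad d=ab+ba,\qquad e=a-b.
\]
The \emph{weight} of a chain in $\overline P=P\setminus\{\hat0,\hat1\}$ is the product of $n$ factors, the $i$-th being $b$ if the chain has an element of rank $i$ and $e$ otherwise. The \emph{$ab$-polynomial} $\Psi_P$ is the sum of the weights of all chains, including the empty one. Let $f_{k-1}$ be the number of elements of rank $k$, and let $\chi(P)=\sum_{k=1}^n(-1)^{k-1}f_{k-1}$. The \emph{$cd$-index} of a semi-Eulerian poset is defined in \cite{JSV} as
\begin{equation}\label{eq:def}
\Phi_P=\Psi_P+\bigl(\chi(\mathbb S^{n-1})-\chi(P)\bigr)e^{n-1}b,
\end{equation}
written as a polynomial in $c$ and $d$. For simplicial posets, the existence of such an expression is reproved in Theorem \ref{thm:proj}. We write $m(w)$ for the number of letters $d$ in a $cd$-monomial $w$.

The poset $P$ is \emph{simplicial} if $[\hat0,F]$ is Boolean for every $F\neq\hat1$. Its elements of rank $1$, $2$, $n-1$ and $n$ are then called vertices, edges, ridges and facets, and its $h$-numbers are defined by
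\begin{equation}\label{eq:h}
\sum_{i=0}^n h_i\,s^{n-i}t^i=\sum_{k=0}^n f_{k-1}\,(s-t)^{n-k}t^k.
\end{equation}
The \emph{link} of a vertex $v$ is the simplicial poset $[v,\hat1]$ of rank $n$.

Fix a field $\mathbb F$, and let $\beta_i$ be the reduced Betti numbers over $\mathbb F$ of the order complex $\Delta(\overline P)$. We call $P$ \emph{connected}, \emph{Cohen--Macaulay} or \emph{Buchsbaum} if $\Delta(\overline P)$ is. A pure complex is Cohen--Macaulay if the reduced homology of the link of each face vanishes below the top degree, and Buchsbaum if this holds for each non-empty face. Thus the vertex links of a Buchsbaum simplicial poset are Cohen--Macaulay, and a Cohen--Macaulay poset of rank at least $3$ is connected.

\begin{theorem}[{\cite[Section 3.16]{EC1}, \cite[Theorem 3.10]{Stanley91}}]\label{thm:classical}
Let $P$ be a simplicial poset of rank $n+1$. If $P$ is Eulerian, then $h_i=h_{n-i}$ for all $i$. If $P$ is Cohen--Macaulay, then $h_i\geq0$ for all $i$.
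\end{theorem}

\begin{theorem}[{\cite[Theorem 6.4]{NS}}]\label{thm:NS}
A Buchsbaum simplicial poset of rank $n+1$ satisfies $h_i\geq\binom ni\sum_{j=1}^i(-1)^{i-j}\beta_{j-1}$ for $1\leq i\leq n-1$.
\end{theorem}

For a real sequence $x=(x_0,\dots,x_n)$ we always write
\[
y_i=x_i+x_{i+1}\qquad(0\leq i\leq n-1).
\]
We call $x$ \emph{admissible} if all $y_i$ are non-negative. The \emph{normalized $h$-vector} of a simplicial poset is the sequence $x_i=h_i/\binom ni$. The next lemma restates a known formula for the short simplicial $h$-vector of Hersh and Novik \cite{HN}; see \cite[Proposition 2.3]{SwartzCM} and, for posets, \cite{BK}.

\begin{lemma}\label{lem:links}
Let $x$ be the normalized $h$-vector of a simplicial poset $P$. If $P$ is semi-Eulerian, then $y_i=y_{n-1-i}$ for all $i$. If $P$ is Buchsbaum, then $x$ is admissible.
\end{lemma}

\begin{proof}
Apply $\partial_s+\partial_t$ to \eqref{eq:h}. The right-hand side becomes $\sum_k kf_{k-1}(s-t)^{n-k}t^{k-1}$. Since an element of rank $k$ lies above $k$ vertices, this is the sum of the polynomials \eqref{eq:h} of all vertex links. Hence
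\[
\sum_v h_i([v,\hat1])=(n-i)h_i+(i+1)h_{i+1}=n\binom{n-1}{i}y_i.
\]
Now apply Theorem \ref{thm:classical} to the links.
\end{proof}

\section{The $cd$-index as a projection}

Here we express $\Phi_P$ through the normalized $h$-vector. Let $R=\mathbb R\langle c,d\rangle\subseteq\mathbb R\langle a,b\rangle$ and $M=R+Rb$. This is the setting of the extended $cd$-index of Murai and Yanagawa \cite{MY}; see also \cite{EK}. Let $z\mapsto\bar z$ be the automorphism exchanging $a$ and $b$, which fixes $R$. For $z=p+qb$ with $p,q\in R$, the relations $a=c-b$ and $be=d-cb$ give
\begin{equation}\label{eq:module}
\bar z=(p+qc)-qb,\qquad \bar z-z=qe,\qquad ze=(pc+qd)-(2p+qc)b.
\end{equation}
So $M$ is closed under the bar and under right multiplication by $e$. By the middle identity, $z$ determines $q$ and $p$, and $z\in R$ whenever $\bar z=z$. We set $\pi(z)=p$, and write $[w]z$ for the coefficient of a $cd$-monomial $w$ in $\pi(z)$. Since $2p+qc=z+\bar z$, we read off from \eqref{eq:module} that
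\begin{equation}\label{eq:rules}
[wc](ze)=[w]z,\qquad [wd](ze^2)=-[w](z+\bar z),\qquad [wd]\bar z=[wd]z.
\end{equation}

Define $A^n_i$ for $0\leq i\leq n$ by $A^0_0=1$ and
\[
A^n_i=\sum_{j=0}^{i-1}A^{n-1}_j\,b+\sum_{j=i}^{n-1}A^{n-1}_j\,a,
\]
and put $U_n=\sum_iA^n_i$. This is the usual recursion for descent words of permutations with a prescribed last entry. It gives, by induction for the last identity,
\begin{equation}\label{eq:A}
A^n_0=U_{n-1}a,\qquad A^n_n=U_{n-1}b,\qquad A^n_i-A^n_{i+1}=A^{n-1}_ie,\qquad \overline{A^n_i}=A^n_{n-i}.
\end{equation}
It follows inductively that $A^n_i\in M$ and $U_n\in R$. Indeed, the second and third identities put every $A^n_i$ in $M$, and the fourth shows $\overline{U_n}=U_n$. For a real sequence $x=(x_0,\dots,x_n)$ let
\[
\Psi(x)=\sum_{i=0}^n\binom ni x_iA^n_i\in M.
\]

\begin{theorem}\label{thm:proj}
If $P$ is a simplicial poset with normalized $h$-vector $x$, then $\Psi_P=\Psi(x)$. If $P$ is also semi-Eulerian, then $\Phi_P=\pi(\Psi(x))$.
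\end{theorem}

\begin{proof}
By \eqref{eq:A}, the linear map $s^{n-i}t^i\mapsto A^n_i$ turns multiplication by $s-t$ into right multiplication by $e$. In particular $\sum_i(-1)^i\binom niA^n_i=e^n$, and \eqref{eq:h} becomes
\[
\Psi(x)=e^n+\sum_{k=1}^nf_{k-1}\,U_{k-1}\,b\,e^{n-k}.
\]
Sorting chains by their largest element gives the same expression for $\Psi_P$, with $\Psi_{B_k}$ in place of $U_{k-1}$, where $B_k$ is the Boolean lattice of rank $k$. All $h$-numbers of $B_{n+1}$ equal $1$, so the case $P=B_{n+1}$ shows by induction that $\Psi_{B_{n+1}}=U_n$. This proves the first claim.

Let $P$ be semi-Eulerian. By Lemma \ref{lem:links}, consecutive terms of the sequence $x_{n-i}-x_i$ add up to zero, so $x_{n-i}-x_i=(-1)^i(h_n-1)$. Hence $\overline{\Psi_P}-\Psi_P=(h_n-1)e^n$, and \eqref{eq:module} gives
\[
\pi(\Psi_P)=\Psi_P+(1-h_n)e^{n-1}b.
\]
By \eqref{eq:h} we have $h_n=(-1)^n(1-\chi(P))$. If $n$ is odd, then $1-h_n=2-\chi(P)$. If $n$ is even, then taking $i=n/2$ gives $h_n=1$, and so $\chi(P)=0$. In both cases we recover \eqref{eq:def}.
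\end{proof}

\begin{remark}
The polynomial $\pi(A^n_i)$ is Stanley's $\check\Phi^n_i$, so Theorem \ref{thm:proj} recovers \cite[Theorem 3.6]{JSV}. Indeed, for $i<n$ the ball formed by $i+1$ facets of the $n$-simplex has $ab$-polynomial $A^n_0+\dots+A^n_i$. Passing to its semisuspension, whose $cd$-index is $\check\Phi^n_0+\dots+\check\Phi^n_i$ by definition, adds an element of $Rb$. Below we simply take $\check\Phi^n_i=\pi(A^n_i)$ as the definition.
\end{remark}

\section{Estimating $\check\Phi^n_i$ by concavity}

For a $cd$-monomial $w$ of degree $n$, put
\[
\phi_i(w)=[w]A^n_i\quad(0\leq i\leq n),\qquad u(w)=\sum_{i=0}^n\phi_i(w)=[w]U_n.
\]
The following theorem collects what we need about these numbers. It takes the place of \cite[Theorem 4.1]{JSV}. The two difference equations in its proof are a form of Novik's identities \cite[Remark 4.3]{Novik}.

\begin{theorem}\label{thm:phi}
All the numbers $\phi_i(w)$ are non-negative. Moreover, for every $cd$-monomial $w$:
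\begin{itemize}
\item[(1)] $\phi_i(wc)=\sum_{j\geq i}\phi_j(w)$ for all $i$;
\item[(2)] $\phi_i(wd)\geq u(w)$ for $1\leq i\leq\deg(w)+1$;
\item[(3)] $u(w)\geq2^{m(w)}$, unless $w=d$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove non-negativity, (1) and (2) by induction on the degree, starting from $\phi_0(1)=1$. Note that $\pi(A^n_0)=U_{n-1}c$ and $\pi(A^n_n)=0$ for $n\geq1$.

Let $wc$ have degree $n$. By \eqref{eq:rules} and \eqref{eq:A} we have $\phi_i(wc)-\phi_{i+1}(wc)=\phi_i(w)$. As $\phi_n(wc)=0$, this gives (1), and hence $\phi_i(wc)\geq0$.

Let $wd$ have degree $n$, and write $g_i=\phi_i(wd)$. Then $g_0=g_n=0$, while \eqref{eq:rules} and \eqref{eq:A} give $g_i=g_{n-i}$ and
\begin{equation}\label{eq:concave}
2g_i-g_{i-1}-g_{i+1}=-[wd]\bigl(A^{n-2}_{i-1}e^2\bigr)=\phi_{i-1}(w)+\phi_{n-1-i}(w)\geq0\qquad(1\leq i\leq n-1).
\end{equation}
Summing over $i$ yields $g_1+g_{n-1}=2u(w)$, so $g_1=g_{n-1}=u(w)$. The sequence $(g_i)$ is concave by \eqref{eq:concave}, which gives (2), and hence $g_i\geq0$.

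For (3), observe that $u(wc)\geq u(w)$ by (1), and that $u(wd)\geq2u(w)$ for $w\neq1$ by (2). Every monomial other than $1$ and $d$ begins with $c$, $dc$ or $d^2$, so it suffices to check these three. The formulas above give
\begin{equation}\label{eq:small}
\phi(c)=(1,0),\qquad\phi(d)=(0,1,0),\qquad\phi(dc)=(1,1,0,0),\qquad\phi(d^2)=(0,1,2,1,0),
\end{equation}
so that $u(c)=1$, $u(dc)=2$ and $u(d^2)=4$.
\end{proof}

\begin{remark}
The sequence $(\phi_i(w))_i$ is thus non-increasing or concave, according to the last letter of $w$. In particular it is unimodal, as suggested in \cite[Remark 3.9]{JSV}. A unimodality result for monomials ending in $d$ was obtained earlier in \cite{GW}.
\end{remark}

\section{Admissible sequences and their $cd$-coefficients}

This section contains the core of the argument. We prove the following refinement of Theorem \ref{thm:B}.

\begin{theorem}\label{thm:seq}
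Let $n\geq2$ and let $x=(x_0,\dots,x_n)$ be admissible, with $x_0,x_1,x_2\geq0$. Then $\pi(\Psi(x))$ has non-negative coefficients. Moreover, let $w$ be a $cd$-monomial of degree $k$.
\begin{itemize}
\item[(1)] If $k<n-2$, then $[wdc^{n-2-k}]\Psi(x)\geq u(w)\sum_{i=1}^k(k+1-i)\binom{n-1}{i}y_i$.
\item[(2)] If $k=n-2$ and $y_i=y_{n-1-i}$ for all $i$, then $[wd]\Psi(x)\geq2^{m(w)}\sum_{i=1}^{n-2}\left(\binom{n-1}{i}-1\right)y_i$.
\end{itemize}
\end{theorem}

We use two ways of shortening a sequence $x=(x_0,\dots,x_n)$:
\[
x'=(x_0,\dots,x_{n-1}),\qquad x^*=(x_1+x_{n-1},\;x_2+x_{n-2},\;\dots,\;x_{n-1}+x_1).
\]
Both preserve admissibility. The next lemma relates them to the letters $c$ and $d$. It rests on Pascal's rule, which is used in a similar way for the polynomials $P^n_j$ in \cite[Section 5]{JSV}.

\begin{lemma}\label{lem:shorten}
Let $x=(x_0,\dots,x_n)$ be admissible. For monomials $wc$ and $wd$ of degree $n$, respectively,
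\begin{align}
[wc]\Psi(x)&=[w]\Psi(x')+\sum_{i=0}^{n-1}\binom{n-1}{i}y_i\,\phi_{i+1}(wc)\ \geq\ [w]\Psi(x'),\label{eq:c}\\
[wd]\Psi(x)&\geq[w]\Psi(x^*)+u(w)\sum_{i=1}^{n-2}\binom{n-1}{i}y_i\ \geq\ [w]\Psi(x^*).\label{eq:d}
\end{align}
\end{lemma}

\begin{proof}
Terms with a vanishing binomial coefficient are read as zero. Expand $\Psi(x)-\Psi(x')e$ using $A^{n-1}_ie=A^n_i-A^n_{i+1}$. Then $A^n_i$ appears with the factor
\[
\binom nix_i-\binom{n-1}{i}x_i+\binom{n-1}{i-1}x_{i-1}=\binom{n-1}{i-1}y_{i-1}.
\]
Taking the coefficient of $wc$ and using \eqref{eq:rules} gives \eqref{eq:c}.

Now let $z=\Psi(x_1,\dots,x_{n-1})$, so that $z+\bar z=\Psi(x^*)$ by \eqref{eq:A}. Expanding in the same way, we find $\Psi(x)+ze^2=\sum_i\kappa_iA^n_i$, where
\[
\kappa_i=\binom nix_i+\binom{n-2}{i}x_{i+1}-2\binom{n-2}{i-1}x_i+\binom{n-2}{i-2}x_{i-1}=\binom{n-2}{i}y_i+\binom{n-2}{i-2}y_{i-1}\geq0.
\]
By \eqref{eq:rules} and Theorem \ref{thm:phi}(2),
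\[
[wd]\Psi(x)-[w]\Psi(x^*)=\sum_{i=0}^n\kappa_i\phi_i(wd)\geq u(w)\sum_{i=1}^{n-1}\kappa_i=u(w)\sum_{i=1}^{n-2}\binom{n-1}{i}y_i.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:min}
If $x=(x_0,\dots,x_n)$ is admissible and $w$ has degree $n$, then $[w]\Psi(x)\geq2^{m(w)}\min x$.
\end{lemma}

\begin{proof}
For $n=0$ both sides equal $x_0$. The general case follows by induction from Lemma \ref{lem:shorten}, because $\min x'\geq\min x$ and $\min x^*\geq2\min x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
We treat the monomials of degree $n$ according to their last letter.

{\sf Case 1:} The monomial is $wd$. If $w=d$, then \eqref{eq:small} gives $[d^2]\Psi(x)=4x_1+12x_2+4x_3\geq4(y_1+y_2)$, which is the bound in (2). Otherwise \eqref{eq:d}, Lemma \ref{lem:min} and Theorem \ref{thm:phi}(3) give
\begin{equation}\label{eq:key}
[wd]\Psi(x)\geq2^{m(w)}\Bigl(\min x^*+\sum_{i=1}^{n-2}\binom{n-1}{i}y_i\Bigr).
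\end{equation}
Write $Y=y_1+\dots+y_{n-2}=Y_{\rm odd}+Y_{\rm even}$, splitting the sum by the parity of the index. We have $x_1,x_2\geq0$ and $x_{j+2}=x_j-y_j+y_{j+1}\geq x_j-y_j$. Hence, for $1\leq j\leq n-1$,
\[
x_j\geq-Y_{\rm odd}\quad\text{if $j$ is odd},\qquad x_j\geq-Y_{\rm even}\quad\text{if $j$ is even}.
\]
In particular $\min x^*\geq-2Y$. Every binomial coefficient in \eqref{eq:key} is at least $2$, so $[wd]\Psi(x)\geq0$.

For (2) it suffices to show that $x_j+x_{n-j}\geq-Y$. If $n$ is odd, this holds because $j$ and $n-j$ have opposite parity. If $n$ is even, it holds because the symmetry $y_i=y_{n-1-i}$ forces $Y_{\rm odd}=Y_{\rm even}=Y/2$.

{\sf Case 2:} The monomial ends in $c$. Repeated use of \eqref{eq:c} gives $[c^n]\Psi(x)\geq x_0\geq0$. Any other such monomial is $wdc^r$ with $r\geq1$ and $\deg(w)=k=n-2-r$. By \eqref{eq:c} and Case 1,
\[
[wdc^{r-1}]\Psi(x')\geq[wd]\Psi(x_0,\dots,x_{k+2})\geq0.
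\]
By Theorem \ref{thm:phi}, $\phi_{i+1}(wdc^r)\geq\phi_{i+1}(wdc)\geq(k+1-i)u(w)$ for $1\leq i\leq k$. Substituting both estimates into the equality in \eqref{eq:c} proves (1), and with it non-negativity.
\end{proof}

\begin{remark}
The polynomial $P^n_j$ of \cite{JSV} is $\pi(\Psi(x))$ for the admissible sequence $x=(0,\dots,0,1,-1,1,\dots)$ with $j$ initial zeros. Its non-negativity for $j\geq2$ is therefore a special case of Theorem \ref{thm:seq}.
\end{remark}

\section{Non-negativity and lower bounds for Buchsbaum simplicial posets}

It remains to apply Theorem \ref{thm:seq} to the normalized $h$-vector.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and let $P$ be a connected semi-Eulerian simplicial poset of rank $n+1$ that is Buchsbaum over $\mathbb F$. Then $\Phi_P$ has non-negative coefficients, and they satisfy the bounds (1) and (2) of Theorem \ref{thm:A}.
\end{theorem}

\begin{proof}
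Let $x$ be the normalized $h$-vector of $P$. By Theorem \ref{thm:proj} we have $\Phi_P=\pi(\Psi(x))$. By Lemma \ref{lem:links}, $x$ is admissible and $y_i=y_{n-1-i}$. Clearly $h_0=1$ and $h_1=f_0-n\geq0$.

The inequality $h_2\geq0$ follows from a standard count. Call two facets adjacent if they share a ridge. The resulting graph is connected. This is clear for $n=2$. For $n\geq3$, the facets above any one vertex lie in a single component, by induction applied to its link, and $P$ is connected. So we may list the facets in such a way that each one after the first is adjacent to an earlier one. Each of these brings at most one new vertex, and a new vertex comes with $n-1$ new edges. Thus $f_1\geq\binom n2+(n-1)(f_0-n)$, which says that $h_2\geq0$.

Theorem \ref{thm:seq} now gives non-negativity, as well as both bounds with $y_i$ in place of $\beta_i$. Finally, adding the lower bounds that Theorem \ref{thm:NS} provides for $x_i$ and $x_{i+1}$ yields $y_i\geq\beta_i$ for $1\leq i\leq n-2$.
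\end{proof}

For an Eulerian poset $P$, the $\gamma$-polynomial of $\Delta(\overline P)$ is $\Phi_P(1,2t)$ \cite[Section 2.3]{Gal}. We thus recover the applications given in \cite{JSV}.

\begin{corollary}
Every connected closed simplicial manifold has a non-negative $cd$-index. The order complex of every connected Eulerian Buchsbaum simplicial poset has a non-negative $\gamma$-vector.
\end{corollary}

\begin{remark}\label{rem:corrections}
Two examples explain the differences between Theorem \ref{thm:A} and \cite[Theorem 6.1]{JSV}.

First, glue two tetrahedra along their boundaries, and take two disjoint copies of the result. The face poset, with $\hat0$ and $\hat1$ adjoined, is Eulerian, Buchsbaum and simplicial. It has $h=(1,4,-6,4,1)$, so the coefficient of $d^2$ is $h_1+2h_2+h_3=-4$. Hence connectedness cannot be dropped.

Second, the bound stated in \cite{JSV} for monomials ending in $c$ reads $[wc]\Phi_P\geq2^{m(w)}\sum_{i=1}^{n-2}\binom{n-1}{i}\beta_i$. The $7$-vertex torus has $\beta_1=2$ and $\Phi_P=c^3+14cd+5dc$, whereas that bound would require $[c^3]\Phi_P\geq4$ and $[dc]\Phi_P\geq8$. On the other hand, for a monomial $wdc^r$ with $r\geq1$ and $w\neq d$, Theorem \ref{thm:phi}(3) shows that our bound (1) gives each $\beta_i$ with $i<\deg(w)$ at least the weight stated in \cite{JSV}.
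\end{remark}

\end{document}
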